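\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcounter{Discussion}
\renewcommand{\theDiscussion}{D.\arabic{Discussion}}
\newcommand{\discussion}[1]{\par\medskip\refstepcounter{Discussion}\noindent\textbf{\theDiscussion\ -- #1} }
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vt}{\mathbf{t}}

\begin{document}

\title{A Lebesgue Measure for Hilbert Random Elements and a Sharp Threshold for the Small Ball Probability Factorization}
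\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A density for a Hilbert valued random element is usually sought by factorizing its small--ball probability (SmBP) into an intensity, which depends on the center, and a volume term, which depends on the radius. We ask whether this can be done at the realizations of the element.
We construct a $\sigma$--finite measure $m$ on the infinite dimensional Hilbert space, invariant under a dense subspace of translations, and a single volume term such that, for \emph{every} law, the SmBP divided by the volume term converges locally in measure to the Radon--Nikodym derivative with respect to $m$. The convergence holds almost everywhere for a dense class of dominated laws, and at every point for a law equivalent to $m$.
We then find the limit of any such theory: a volume term comparable to the centered Gaussian SmBP with a given spectrum is attainable if and only if the spectrum decays at least exponentially.
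Finally, no law dominated by an infinite dimensional Gaussian measure has a positive intensity on a set of positive probability, even up to bounded factors, whatever its density and the spectrum.
\end{abstract}

\section*{Introduction}

In $\R^d$ the density of a random vector is both a derivative with respect to a translation invariant measure and a limit of normalized probabilities of balls. For a random element $X$ of an infinite dimensional Hilbert space $H$, functional statistics has given up the first description and tried to keep the second. One considers the small--ball probability (SmBP) $\varphi(x,\eps)=\Prob(\|X-x\|<\eps)$ and postulates that
\begin{equation}\label{eq:fact}
\varphi(x,\eps)=\Psi(x)\phi(\eps)+o(\phi(\eps)),\qquad \eps\to0 .
\end{equation}
The \emph{intensity} $\Psi$ then stands for the density and the \emph{volume term} $\phi$ for the volume of a ball. This postulate and its variants underlie work on modes, density estimation, classification and complexity of curves \citep{ghp,fkv,bg16,bgv}.

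For a centered Gaussian element, \eqref{eq:fact} holds with $\phi=\varphi(0,\cdot)$ and $\Psi>0$ on the reproducing kernel space \citep{ls}. For non--Gaussian elements, \citet{dh} approximated the SmBP through the densities of the first $d=d(\eps)$ principal components (PCs), assumed independent, when the covariance eigenvalues $\lambda_j$ decay at least exponentially. \citet{bg17}, our starting point, replaced independence by conditions on the joint density. They singled out the problem of passing from this surrogate, which depends on $\eps$, to a true intensity, and left slower decays open. These results concern centers whose coordinates satisfy $x_j^2=O(\lambda_j)$. Already in the Gaussian case such centers form a null set, whereas statistical procedures evaluate the intensity at observed curves.

The evidence about a true density is discouraging. \citet{dh} deduce from their approximation that none exists in their model, and \citet{af} show that a commonly used assumption on the SmBP forces the space to be finite dimensional. Invariant measures can be built from infinite products of intervals \citep{baker,gpz}, but the differentiation theorem fails for the product measure on $\R^\infty$ \citep{aldaz,caz}. For a Gaussian reference measure $\gamma$, after \citet{preiss} and \citet{tiser}, it was recently shown by \citet{wang} that the density theorem holds exactly when the eigenvalues decay at least exponentially. There the normalization is the $\gamma$--measure of the ball, which depends on the center, so that \eqref{eq:fact} does not follow.

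The first part of this paper shows that both descriptions of a density can nevertheless be kept. There are a $\sigma$--finite measure $m$ on $H$, which is Lebesgue measure in any finite number of coordinates, and a function $\phi$ such that
\[
\frac{\Prob(\|X-x\|<\eps)}{\phi(\eps)}\longrightarrow\frac{d\mu}{dm}(x)
\]
for every $X$ whose law $\mu$ is dominated by $m$, in the senses listed in Theorem~\ref{th:exist}. Nothing is assumed on the smoothness of the density, on moments or on the PCs. We know of no earlier measure with these properties.

The second part marks the boundary of this phenomenon. A fully supported law that satisfies \eqref{eq:fact} at every point, with $\Psi(X)>0$ almost surely, must have $\phi(\eps)\ge\exp\{-C\log^2(1/\eps)\}$, and our construction attains this order. In terms of spectra, the exponential condition of \citet{dh} and \citet{bg17} is necessary and sufficient. Moreover, the laws for which \eqref{eq:fact} holds at the data are never dominated by an infinite dimensional Gaussian measure.

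Section~\ref{sec:prel} fixes the definitions. Section~\ref{sec:exist} states the existence theorem and Section~\ref{sec:obs} the two obstructions. Section~\ref{sec:est} derives a universally consistent density estimator. All proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

Let $H$ be a real Hilbert space with orthonormal basis $\{\xi_j\}_{j\ge1}$, for instance $\mathcal L^2_{[0,1]}$. Let $H_d$ be the span of $\xi_1,\dots,\xi_d$ and $\Hf=\bigcup_dH_d$. Balls are open and measures are Borel. For a finite measure $\mu$, the function $\varphi_\mu(x,\eps)=\mu\{y:\|y-x\|<\eps\}$ is lower semicontinuous in $x$. The centered ball of radius $\rho$ in $\R^d$ is $B_d(\rho)$ and its volume is $V_d(\rho)$. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

A \emph{volume term} is a bounded non--decreasing function $\phi:(0,\infty)\to(0,\infty)$. This is no restriction in \eqref{eq:fact}: if $0<\Psi(x_0)<\infty$, one can take $\phi=\varphi(x_0,\cdot)/\Psi(x_0)$. We say that $X$, or its law, has a \emph{genuine intensity} with volume term $\phi$ if:
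\begin{itemize}
\item[\textbf{(A-1)}] every ball has positive probability;
\item[\textbf{(A-2)}] \eqref{eq:fact} holds at every $x\in H$, with $\Psi(x)<\infty$;
\item[\textbf{(A-3)}] $\Psi(X)>0$ almost surely.
\end{itemize}
No uniformity in $x$ is required. We call a non--zero measure $m$ on $H$ a \emph{Lebesgue measure} with volume term $\phi$ if:
\begin{itemize}
\item[\textbf{(B-1)}] $m$ is invariant under all translations by elements of $\Hf$;
\item[\textbf{(B-2)}] $m$ is carried by a union of compact sets $K_1,K_2,\dots$ of finite measure such that, for every law $\mu=fm$ and every $i$,
\[
\int_{K_i}\left|\frac{\varphi_\mu(x,\eps)}{\phi(\eps)}-f(x)\right|m(dx)\to0,\qquad\eps\to0 .
\]
\end{itemize}
By (B-2), $\varphi(X,\eps)/\phi(\eps)\to f(X)$ in probability whenever $X$ has law $fm$.

With $G_t(x,y)=e^{-t\|x-y\|^2/2}$, Fubini's theorem gives the first identity below, and the second is a definition:
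\begin{equation}\label{eq:laplace}
\int G_t(x,y)\,\mu(dy)=\int_0^\infty t\eps e^{-t\eps^2/2}\varphi_\mu(x,\eps)\,d\eps,\qquad
\widehat\phi(t)=\int_0^\infty t\eps e^{-t\eps^2/2}\phi(\eps)\,d\eps .
\end{equation}
A \emph{spectrum} is a positive, non--increasing, summable sequence $\lambda=\{\lambda_j\}$. It determines the volume term
\[
\phi_\lambda(\eps)=\Prob\Big(\sum_j\lambda_jZ_j^2<\eps^2\Big),\qquad \widehat\phi_\lambda(t)=\prod_j(1+t\lambda_j)^{-1/2},
\]
where the $Z_j$ are independent standard Gaussian variables. As in \citet{dh}, the spectrum is called \emph{exponential} if
\begin{equation}\label{eq:exp}
\sup_d\ \lambda_d^{-1}\sum_{j>d}\lambda_j<\infty .
\end{equation}

\section{Existence of a Lebesgue measure}\label{sec:exist}

\begin{theorem}\label{th:exist}
For every exponential spectrum $\lambda$ there is a Lebesgue measure $m$ on $H$ with volume term $\phi\asymp\phi_\lambda$. It has the following further properties.
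\begin{enumerate}[a)]
\item For every $d$, $m$ is the product of the usual Lebesgue measure on $H_d$ and a $\sigma$--finite measure on $H_d^\perp$. Every $\Hf$--invariant Borel set is $m$--null or has $m$--null complement.
\item Let $\mu$ be any law on $H$, with Lebesgue decomposition $\mu=fm+\mu_s$. Then $\varphi_\mu(\cdot,\eps)/\phi(\eps)\to f$ in measure on every set of finite $m$--measure.
\item There is a law $P_*$, equivalent to $m$, which has a genuine intensity with volume term $\phi$. This intensity is a bounded version of $dP_*/dm$.
\item If $\mu$ has a bounded density with respect to $P_*$, then \eqref{eq:fact} holds with $\Psi=d\mu/dm$ at $m$--almost every $x$.
\end{enumerate}
\end{theorem}

Thus the intensity is a density in the full sense: probabilities are its integrals, and ratios of intensities are likelihood ratios. The laws in d) are dense in total variation among those dominated by $m$.

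\discussion{What cannot be asked.}
A measure satisfying (B-1) is zero or is infinite on every ball, because a ball contains infinitely many disjoint translates of a smaller one. So $\phi(\eps)$ is not the $m$--measure of a ball. Likewise (A-3) cannot be strengthened to positivity on an open set. Indeed, $\{\Psi>0\}$ is covered by the sets $\{x:\varphi(x,\cdot)\ge\phi/n\}$, which are totally bounded and hence nowhere dense.

\discussion{The idea of the construction.}\label{d:idea}
The uniform law on an infinite product of intervals is locally translation invariant, but small balls see its boundary. The uniform law on an infinite product of circles gives the same mass to all balls of a given radius centered on it, but it is singular to its translates. We replace the circles by polygons with slowly increasing numbers of sides, and draw each polygon in a plane containing the normal to the current side of an earlier one. The polygons are round enough to preserve the SmBP. They also have so few sides that, infinitely often, the current side is exactly parallel to the inherited normal. As a result, every coordinate direction eventually becomes tangent.

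\discussion{Almost everywhere convergence.}
We do not prove that the convergence in b) holds almost everywhere for every law. For certain Gaussian reference measures, the corresponding $L^1$ statement is equivalent to a dimension--free weak type $(1,1)$ bound for the Euclidean maximal function \citep[Theorem~A]{wang}.

\medskip
The sequence $\lambda$ in Theorem~\ref{th:exist} describes the volume term and need not be the covariance spectrum of $X$. In fact slow decay of the covariance eigenvalues is not by itself an obstacle.

\begin{proposition}\label{pr:cov}
Every injective, positive, trace class operator on $H$ is the covariance operator of a centered random element which has a genuine intensity and whose first $d$ PCs have an almost everywhere positive joint density, for every $d$.
\end{proposition}

\section{Obstructions to the factorization}\label{sec:obs}

The next result makes no structural assumption on the law or on the measure.

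\begin{theorem}\label{th:threshold}
If $\phi$ is the volume term of a genuine intensity or of a Lebesgue measure, then
\begin{equation}\label{eq:barrier}
\widehat\phi(t)^2\le C\,\widehat\phi(2t)\,\widehat\phi(t/2),\qquad t>0,
\end{equation}
and $\phi(\eps)\ge\exp\{-C\log^2(1/\eps)\}$ for small $\eps$. For any spectrum $\lambda$ the following are equivalent:
\begin{enumerate}[i)]
\item $\lambda$ is exponential;
\item some random element has a genuine intensity with volume term $\phi\asymp\phi_\lambda$;
\item there is a Lebesgue measure with volume term $\phi\asymp\phi_\lambda$.
\end{enumerate}
\end{theorem}

\discussion{Examples of volume terms.}
Lemma~\ref{le:volume} below shows that, in Theorem~\ref{th:exist},
\[
\phi(\eps)\asymp V_d(\eps)\prod_{j\le d}(2\pi\lambda_j)^{-1/2},\qquad d=\max\{k:\eps^2\le c\,k\lambda_k\}.
\]
For $\lambda_j=\exp\{-2bj^\alpha\}$ with $b>0$ and $\alpha\ge1$ this gives
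\[
-\log\phi(\eps)\sim\frac{\alpha}{\alpha+1}\,b^{-1/\alpha}\log^{1+1/\alpha}(1/\eps).
\]
Hence, for $c>0$ and $\beta>1$, the behaviour $-\log\phi(\eps)\sim c\log^\beta(1/\eps)$ is attainable if and only if $\beta\le2$. Terms such as $\exp\{-c\eps^{-a}\}$, which describe the exponential--type processes of \citet[Chapter~13]{fv}, are never attainable.

\discussion{The role of the support.}
Assumption (A-1) cannot be dropped. The uniform law on a product of circles with radii $1/k$ satisfies (A-2) and (A-3), with $\Psi$ the indicator of its support, while $\widehat\phi(t)\le e^{-c\sqrt t}$ for large $t$.

\subsection{Laws dominated by a Gaussian measure}

Theorem~\ref{th:threshold} leaves room for Gaussian models with a fast decaying spectrum, and for factorizations that hold only almost everywhere. The following result excludes both for every law dominated by an infinite dimensional Gaussian measure.

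\begin{theorem}\label{th:gauss}
Let $\mu$ be any law on $H$, let $\phi$ be any positive function, and put
\[
\mathcal G=\Big\{x:\ 0<\liminf_{\eps\to0}\frac{\varphi_\mu(x,\eps)}{\phi(\eps)}\le\limsup_{\eps\to0}\frac{\varphi_\mu(x,\eps)}{\phi(\eps)}<\infty\Big\}.
\]
Then the restriction of $\mu$ to $\mathcal G$ is singular with respect to every Gaussian measure $\gamma$ with infinite dimensional support. In particular, $\mu(\mathcal G)=0$ if $\mu\ll\gamma$.
\end{theorem}

\discussion{Scope.}
The theorem covers Brownian motion with any bounded measurable drift, countable mixtures of infinite dimensional Gaussian laws, and posterior laws with a density relative to such a prior. It does not contradict the deterministic \emph{logarithmic} asymptotics of randomly centered Gaussian balls \citep{dl}. It also cannot be reduced to the case $\mu=\gamma$ by differentiating $\mu$ with respect to $\gamma$, since the density theorem fails for non--exponential spectra \citep[Theorem~E]{wang}.

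\section{Estimation of the intensity}\label{sec:est}

Let $X_1,\dots,X_n$ be independent copies of $X$ and consider the estimator
\[
\widehat f_n(x)=\frac1{n\phi(h_n)}\sum_{i=1}^n\mathbb I_{\{\|X_i-x\|<h_n\}} .
\]
Estimators of this kind were studied by \citet{fkv} with \eqref{eq:fact} as a hypothesis. For laws dominated by a Lebesgue measure, no hypothesis on the density is needed.

\begin{proposition}\label{pr:est}
Let $m$ be a Lebesgue measure with volume term $\phi$, and let $h_n\to0$ with $n\phi(h_n)\to\infty$. If $X$ has law $fm$, then
\[
\E\int_{K_i}|\widehat f_n-f|\,dm\to0\qquad\text{for every } i,
\]
and $\widehat f_n(X)\to f(X)$ in probability when $X$ is independent of the sample.
\end{proposition}

No truncation dimension has to be selected. In a ratio of two such estimators with a common bandwidth, $\phi$ cancels, so that likelihood ratios are estimated by counting neighbours.

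\section{Proofs}\label{sec:proofs}

Besides textbook facts we use two classical theorems. By Kirszbraun's theorem, a Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to the whole space with the same constant \citep{kirs,val}. By Stein's maximal theorem, the maximal operator of a strongly continuous symmetric Markov semigroup is bounded on $L^2$ \citep[Chapter~III]{stein}.

\subsection{Proof of Theorem~\ref{th:exist}}

Put $r_k=\sqrt{\lambda_k/2\pi}$. By \eqref{eq:exp}, the tails $\sum_{j\ge k}\lambda_j$ are comparable to $\lambda_k$ and decrease at least by a fixed factor at each step. So there are $C_0$ and $q<1$ with
\begin{equation}\label{eq:geom}
r_{k+j}\le C_0q^jr_k,\qquad k\ge1,\ j\ge0 .
\end{equation}
Fix $\kappa>0$ such that $\kappa^2r_d^2\sum_{k\le d}r_k^{-2}\le1$ for all $d$. For small $\eps$ let $d=d(\eps)$ be the largest integer with $\eps\le\kappa\sqrt d\,r_d$. Then $d\to\infty$ as $\eps\to0$, and
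\begin{equation}\label{eq:d}
\kappa r_{d+1}\le\frac{\eps}{\sqrt d}\le\kappa r_d,\qquad \frac{\eps^2}{d}\sum_{k\le d}r_k^{-2}\le1,\qquad \sum_{k>d}r_k^2\le C\frac{\eps^2}d .
\end{equation}

\subsubsection*{The torus}

Let $\T=(\R/2\pi\mathbb Z)^{\mathbb N}$, let $\tau$ be its Haar probability, and let $\Theta$ have law $\tau$, with $\Theta_k\in(-\pi,\pi]$. We regard $\T$ as a compact subset of the real Hilbert space $\ell^2(\mathbb C)$ through $\theta\mapsto(r_ke^{i\theta_k})_k$, and call $\Delta$ the induced invariant metric. Our volume term is
\[
\phi(\eps)=\Prob(\Delta(0,\Theta)<\eps).
\]
Note that $\Delta(0,\Theta)^2=\sum_kW_k^2$, where $W_k=2r_k\sin(\Theta_k/2)$. Write $W=(W_1,\dots,W_d)$ and $\Phi_d(\rho)=V_d(\rho)/\prod_{k\le d}2\pi r_k$.

\begin{lemma}\label{le:volume}
Let $\eps$ be small, $d=d(\eps)$ and $0<\rho\le2\eps$.
\begin{enumerate}[i)]
\item Every ball of $\ell^2(\mathbb C)$ with radius $\rho$ has $\tau$--measure at most $C\Phi_d(\rho)$.
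\item If $E\subset B_d(\rho)$ has volume $|E|$, then $\Prob(W\in E)\le C\Phi_d(\rho)\,(|E|/V_d(\rho))^{1/3}$.
\item $\phi(\eps)\asymp\Phi_d(\eps)\asymp\phi_\lambda(\eps)$.
\item If $\delta=\delta(\eps)=o(1/d)$, then $\phi((1+\delta)\eps)/\phi(\eps)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be uniform on $B_d(\rho)$. Writing a standard Gaussian vector $Z$ of $\R^d$ in polar coordinates and using $\E|Z|^{2p}\ge d^p$ for integers $p$, one finds
\begin{equation}\label{eq:mom}
\E\prod_{k\in S}U_k^2\le(\rho^2/d)^{\#S}\quad(S\subset\{1,\dots,d\}),\qquad \E U_k^4\le3\rho^4/d^2 .
\end{equation}
Suppose that measures $\nu_k$ on $[0,\infty)$ satisfy, for some constant $K$,
\begin{equation}\label{eq:dom}
\nu_k([0,w))\le\frac1{2\pi r_k}\int_{-w}^w\Big(1+\frac{Kv^2}{r_k^2}\Big)dv,\qquad w>0 .
\end{equation}
The sections of $\{\sum_{k\le d}w_k^2<\rho^2\}$ are intervals $[0,w)$, so we may replace the $\nu_k$ one at a time by the measures on the right of \eqref{eq:dom}. With \eqref{eq:mom} and \eqref{eq:d} this gives
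\begin{equation}\label{eq:comp}
\Big(\bigotimes_{k\le d}\nu_k\Big)\Big\{\sum_{k\le d}w_k^2<\rho^2\Big\}\le\Phi_d(\rho)\,\E\prod_{k\le d}\Big(1+\frac{KU_k^2}{r_k^2}\Big)\le e^{4K}\Phi_d(\rho).
\end{equation}

i) If $y$ is the center, let $\nu_k$ be the law of $|y_k-r_ke^{i\Theta_k}|$. A disc of radius $w<r_k$ cuts from the circle an arc of diameter at most $2w$, so $\nu_k([0,w))\le\pi^{-1}\arcsin(w/r_k)$. As $\nu_k$ has mass one, \eqref{eq:dom} holds for all $w$ with an absolute $K$. Apply \eqref{eq:comp}.

ii) The density of $W_k$ is $J_k/(2\pi r_k)$, where $J_k(w)=(1-w^2/4r_k^2)^{-1/2}\,\mathbb I_{\{|w|<2r_k\}}$. The measures $J_k^{3/2}dw/(\pi r_k)$ on $[0,\infty)$ satisfy \eqref{eq:dom} with an absolute $K$, since the singularity is integrable. So $J=\prod_{k\le d}J_k$ satisfies $\int_{B_d(\rho)}J^{3/2}\le CV_d(\rho)$. Apply H\"older's inequality to $\int_EJ$.

iii) We have $\phi(\eps)\le C\Phi_d(\eps)$ by i). Also $\phi_\lambda(\eps)\le\Phi_d(\eps)$, because the $N(0,\lambda_k)$ density is at most $1/(2\pi r_k)$. By \eqref{eq:d} we can take $\rho^2=\eps^2(1-C/d)$ so that $\eps^2-\rho^2$ exceeds both $4\sum_{k>d}r_k^2$ and $2\sum_{k>d}\lambda_k$. Then $\Phi_d(\rho)\ge c\Phi_d(\eps)$. Since $|W_k|\le r_k|\Theta_k|$, Chebyshev's inequality gives
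\[
\phi(\eps)\ge\Phi_d(\rho)\,\Prob(|U_k|<\pi r_k\text{ for all }k\le d)\ge(1-\pi^{-2})\Phi_d(\rho).
\]
By the inequalities of Markov and Jensen,
\[
\phi_\lambda(\eps)\ge\tfrac12\Phi_d(\rho)\,\E\exp\Big\{-\sum_{k\le d}U_k^2/2\lambda_k\Big\}\ge c\Phi_d(\rho).
\]

iv) Condition on $\sum_{k>d}W_k^2$. If $\Delta(0,\Theta)$ lies between $\eps$ and $(1+\delta)\eps$, then $W$ lies in a shell contained in $B_d((1+|\delta|)\eps)$. By convexity of $s\mapsto s_+^{d/2}$, the volume of the shell is at most $|V_d((1+\delta)\eps)-V_d(\eps)|=o(V_d(\eps))$. Apply ii) and iii).
\end{proof}

Let $A_\eps f(\theta)$ be the $\tau$--average of $f$ over the $\Delta$--ball with center $\theta$ and radius $\eps$. The next proof combines martingales with dimension--free maximal estimates, as \citet{tiser} did for Gaussian measures. The comparison with a semigroup follows \citet{bourgain}.

\begin{lemma}\label{le:density}
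If $f$ is a bounded Borel function on $\T$, then $A_\eps f\to f$ almost everywhere.
\end{lemma}

\begin{proof}
Put $T_{d,h}f(\theta)=\E f(\theta+\Xi)$, where $(r_k\Xi_k)_{k\le d}$ is uniform on $B_d(h\sqrt d)$ and the other $\Xi_k$ are independent uniform angles. Let $I_d=[\kappa r_{d+1},2\kappa r_d]$ and
\[
\mathcal Mf=\sup_{d\ge10}\ \sup_{h\in I_d}|T_{d,h}f| .
\]
We first show that $\|\mathcal Mf\|_2\le C\|f\|_2$. Each $T_{d,h}$ is a contraction of $L^2$, and $T_{d,h}f(\theta)$ is continuous in $h$ for bounded $f$. So it suffices to treat trigonometric polynomials.

For a finitely supported integer sequence $n$ put $|n|^2=\sum_kn_k^2/r_k^2$. Let $E_d$ be the conditional expectation given the first $d$ angles. Then $T_{d,h}$ is $E_d$ followed by the Fourier multiplier $b_d(h|n|)$, where $b_d$ is the characteristic function of the density $p_d(x)\propto(1-x^2/d)_+^{(d-1)/2}$. For $d\ge10$ we have $p_d+|p_d'|+|p_d''|\le C(1+x^2)e^{-x^2/4}$. Integration by parts therefore shows that $\beta_d(s)=b_d(s)-e^{-s^2}$ satisfies
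\[
|\beta_d(s)|+|s\beta_d'(s)|\le C\min(s,1/s),\qquad s>0,
\]
uniformly in $d$. The multipliers $e^{-t|n|^2}$ define a symmetric Markov semigroup $S_t$, the convolution with a product of wrapped Gaussian laws. By the maximal theorems of Stein and Doob, $\sup_{t,d}|S_tE_df|\le\sup_tS_t(\sup_d|E_df|)$ has $L^2$ norm at most $C\|f\|_2$.

It remains to bound $g_{d,h}=T_{d,h}f-S_{h^2}E_df$. The endpoints of $I_d$ have ratio at least $2$, so
\[
\sup_{h\in I_d}|g_{d,h}|^2\le C\int_{I_d}\big(|g_{d,h}|^2+|h\partial_hg_{d,h}|^2\big)\frac{dh}h .
\]
By \eqref{eq:geom} the intervals $I_d$ have bounded overlap. Summing over $d$ and using Parseval's identity,
\[
\sum_{d\ge10}\Big\|\sup_{h\in I_d}|g_{d,h}|\Big\|_2^2\le C\|f\|_2^2\int_0^\infty\min(s,1/s)^2\frac{ds}s\le C\|f\|_2^2 .
\]

Now let $0\le f\le1$, fix $R\ge1$, and take $\eps$ so small that $d=d(\eps)\ge R+10$. We have $r_k^2\Theta_k^2\le W_k^2+C_1W_k^4/r_k^2$ with an absolute $C_1$. By \eqref{eq:mom} and \eqref{eq:d}, the set of $w\in B_d(\eps)$ with $C_1\sum_{k\le d}w_k^4/r_k^2>R\eps^2/d$ has relative volume at most $C/R$. If $W\in B_d(\eps)$ is outside this set, then $(r_k\Theta_k)_{k\le d}\in B_d(\rho)$, where $\rho^2=\eps^2(1+R/d)$. Since $\rho/\sqrt d\in I_d$, Lemma~\ref{le:volume} yields
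\[
A_\eps f\le CR^{-1/3}+\frac{\Phi_d(\rho)}{\phi(\eps)}\,T_{d,\rho/\sqrt d}f\le CR^{-1/3}+Ce^{R/2}\mathcal Mf .
\]
Apply this to $|f-g|$, with $g$ continuous and $0\le g\le1$, to get
\[
\limsup_{\eps\to0}|A_\eps f-f|\le|f-g|+CR^{-1/3}+Ce^{R/2}\mathcal M|f-g| .
\]
Let $g\to f$ in $L^2$ and then $R\to\infty$.
\end{proof}

\subsubsection*{Folding the torus}

Let $N\ge4$. For an angle $\theta$, let $[\theta]$ be the nearest multiple of $2\pi/N$, and call \emph{vertices} the odd multiples of $\pi/N$. With $\alpha_N=(\pi/N)\cot(\pi/N)$, the map
\[
P_N(\theta)=e^{i[\theta]}\big(\alpha_N+i(\theta-[\theta])\big)
\]
parametrizes by arc length a regular $N$--gon, and $|P_N|\le2$. We claim that, for distinct angles,
\begin{equation}\label{eq:polygon}
\frac{|P_N(\theta)-P_N(\theta')|}{|e^{i\theta}-e^{i\theta'}|}=1+O(N^{-2}),
\end{equation}
and that this ratio lies in $[c_1,1/c_1]$ for an absolute $c_1>0$.

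Indeed, write the angles as $\theta_0\pm b$ with $0<b\le\pi/2$. The denominator is $2\sin b$. The numerator is the modulus of $\int_{-b}^be^{iu}e^{i\omega(u)}du$, where $\omega(u)=[\theta_0+u]-\theta_0-u$ is $O(1/N)$ and has a primitive which is $O(N^{-2})$. The imaginary part of the integral is $O(b/N)$. Its real part is $2\sin b-\int_{-b}^b\omega(u)\sin u\,du+O(b/N^2)$, which equals $2\sin b+O(b/N^2)$ after an integration by parts. This proves \eqref{eq:polygon}, and the bound $c_1$ for large $N$. Each of the finitely many other polygons is bi--Lipschitz to the circle.

Write the positive integers in order in left--justified rows, the $n$--th row having length $L_n=L+\lfloor\sqrt n\rfloor$. The integer $L\ge1$ is fixed below. There are infinitely many columns, and each meets all rows from some point on. If $k$ is in row $n$, the entry below it is $k^+=k+L_n$, and we put
\[
N_k=4n,\qquad g_k=\frac{\pi}{N_k}(k+1)^{-4},\qquad \eta_k=\frac{4C_0\,q^{L_n}}{(1-q)\,g_k}.
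\]
Since $n\le L_n^2$ and $k\le nL_n$, we have $\eta_k\le CL_n^{14}q^{L_n}$ with $C$ independent of $L$. Fix $L$, depending only on $C_0$ and $q$, so that $\eta_k\le c_1/2$ for all $k$. As $n\le k\le Cn^{3/2}$,
\begin{equation}\label{eq:param}
N_k^{-2}+\eta_k\le Ck^{-4/3},\qquad g_k\ge ck^{-5},\qquad \sum_{k\in\mathcal C}N_k^{-1}=\infty\quad\text{for each column }\mathcal C.
\end{equation}
For the $k$--th angle, brackets and vertices refer to $N=N_k$. Let $\delta_k(\theta_k)$ be the distance from $\theta_k$ to the vertices, and put
\[
\T'=\{\theta:\delta_k(\theta_k)\ge g_k\text{ for all }k\}.
\]
This set is compact, and $\tau(\T')=\prod_k(1-(k+1)^{-4})>0$.

Relabel the basis $\{\xi_j\}$ so that it consists of one vector $\ve_k$ for each integer $k\ge1$ and one vector $\ve_{\mathcal C}$ for each column. Given $\theta\in\T'$, put $\va_k=\ve_{\mathcal C}$ if $k$ is the top of the column $\mathcal C$, and continue down the column by
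\[
\va_{k^+}=\cos[\theta_k]\,\va_k+\sin[\theta_k]\,\ve_k,\qquad \vt_k=-\sin[\theta_k]\,\va_k+\cos[\theta_k]\,\ve_k .
\]
By induction, for $k\in\mathcal C$,
\begin{equation}\label{eq:frame}
\va_k\text{ and the }\vt_j\ (j\in\mathcal C,\ j<k)\text{ are an orthonormal basis of }\operatorname{span}\{\ve_{\mathcal C},\ve_j:j\in\mathcal C,\ j<k\}.
\end{equation}
Define $F:\T'\to H$ by
\[
F(\theta)=\sum_kr_k\big(\alpha_{N_k}\va_{k^+}+(\theta_k-[\theta_k])\,\vt_k\big).
\]
The $k$--th term is the point $r_kP_{N_k}(\theta_k)$, drawn in the plane with orthonormal basis $(\va_k,\ve_k)$.

\begin{lemma}\label{le:fold}
The map $F$ is bi--Lipschitz. Moreover, if $\eps$ is small and one of $\Delta(\theta,\theta')$ and $\|F(\theta)-F(\theta')\|$ is at most $2\eps$, then, uniformly,
\[
\|F(\theta)-F(\theta')\|=\big(1+O(d(\eps)^{-4/3})\big)\Delta(\theta,\theta').
\]
\end{lemma}

\begin{proof}
Different columns contribute to $F$ in orthogonal subspaces, so we compare the squared distances column by column. Fix a column, to which all indices below belong. Let $k$ be its first entry with $[\theta_k]\ne[\theta'_k]$; if there is none, put $k=\infty$ and omit the terms involving $k$. Write $p_j=r_j(P_{N_j}(\theta_j)-P_{N_j}(\theta_j'))$ and $z_j=r_j(e^{i\theta_j}-e^{i\theta_j'})$.

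The vectors $\va_j$, $j\le k$, are the same for $\theta$ and $\theta'$. For $j<k$, the $j$--th terms of $F(\theta)$ and $F(\theta')$ differ by a multiple of $\vt_j$. By \eqref{eq:frame}, all terms with index at least $k$ are orthogonal to these $\vt_j$. Hence the two contributions of the column are
\[
\sum_{j<k}|p_j|^2+(|p_k|+R)^2\qquad\text{and}\qquad\sum_{j<k}|z_j|^2+(|z_k|+R')^2,
\]
where $|R|,|R'|\le4\sum_{j\ge k^+}r_j\le\eta_kg_kr_k$. A vertex lies between $\theta_k$ and $\theta_k'$, so $|z_k|\ge g_kr_k$ and $|R|,|R'|\le\eta_k|z_k|$. By \eqref{eq:polygon} and \eqref{eq:param}, corresponding terms are uniformly comparable, and those of index $j\le k$ have ratio $1+O(j^{-4/3})$. In particular $F$ is bi--Lipschitz.

In the second assertion we therefore have $\Delta(\theta,\theta')\le C\eps$. For $j\le d/2$, by \eqref{eq:geom}, \eqref{eq:d} and \eqref{eq:param},
\[
|e^{i\theta_j}-e^{i\theta_j'}|\le C\eps/r_j\le C\sqrt d\,q^{d/2}<g_j .
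\]
Thus $k>d/2$. For $j\le d/2$, $|p_j|$ is the length of an arc and $|z_j|$ that of its chord, so $|p_j|=(1+O(dq^d))|z_j|$. All the other ratios are $1+O(d^{-4/3})$.
\end{proof}

Let $M=F(\T')$, a compact set, and let $\sigma$ be the image under $F$ of $\tau$ restricted to $\T'$. Let $\sigma_v$ be its translate by $v$, carried by $M+v$. Write $D_\eps\mu=\varphi_\mu(\cdot,\eps)/\phi(\eps)$. Part iv) below is in the spirit of the uniqueness theorem of \citet{chr} for uniformly distributed measures.

\begin{lemma}\label{le:sigma}
\begin{enumerate}[i)]
\item $D_\eps\sigma(y)\le C$ for all $y\in H$ and $\eps>0$.
\item Let $f\ge0$ be a bounded Borel function on $\T$ vanishing off $\T'$, and let $\mu=(f\circ F^{-1})\sigma$. Then $D_\eps\mu(F(\theta))-A_\eps f(\theta)\to0$ for every $\theta\in\T'$.
\item Let $\mu=f\sigma+\mu_s$ be a finite measure on $H$, with $\mu_s\perp\sigma$. Then $D_\eps\mu\to f$ in $\sigma$--measure. If $\mu_s(M)=0$, the convergence holds in $L^1(\sigma)$.
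\item For all $v,w\in H$, the measures $\sigma_v$ and $\sigma_w$ coincide on $(M+v)\cap(M+w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Only small $\eps$ matter. On the part of $M$ within distance $\eps$ of $y$, the map $F^{-1}$ is $(1+1/d)$--Lipschitz by Lemma~\ref{le:fold}. Extend it to $y$ by Kirszbraun's theorem. The preimage of this part under $F$ then lies in a ball of $\ell^2(\mathbb C)$ with radius $(1+1/d)\eps$, whose $\tau$--measure is at most $C\phi(\eps)$ by Lemma~\ref{le:volume}.

ii) The set $\{\theta'\in\T':\|F(\theta')-F(\theta)\|<\eps\}$ lies between the traces on $\T'$ of two balls centered at $\theta$, with radii $(1\pm Cd^{-4/3})\eps$. Apply Lemma~\ref{le:volume}~iv).

iii) By Fubini's theorem and i), $\|D_\eps\nu\|_{L^1(\sigma)}\le C\nu(H)$ for every finite measure $\nu$. We may therefore discard from $\mu$ parts of arbitrarily small mass. So assume that $f$ is bounded and that $\mu_s$ is carried by a compact $\sigma$--null set $S$, disjoint from $M$ if $\mu_s(M)=0$. By i), ii) and Lemma~\ref{le:density}, $D_\eps(f\sigma)\to f$ boundedly and $\sigma$--almost everywhere. The function $D_\eps\mu_s$ vanishes outside the $\eps$--neighbourhood of $S$. The $\sigma$--measure of this neighbourhood tends to zero, and is eventually zero if $S\cap M=\emptyset$.

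iv) We may take $w=0$. Let $\nu$ be the image under $F^{-1}$ of $\sigma_v$ restricted to $M$. Let $B$ be any ball of $\T$ with small radius $\eps$. By Lemma~\ref{le:fold} and Kirszbraun's theorem, $F(B\cap\T')$ lies in a ball of $H$ with radius $(1+1/d)\eps$. Hence $\nu(B)\le C\phi((1+1/d)\eps)\le C\phi(\eps)$, by i) and Lemma~\ref{le:volume}. For continuous $g\ge0$ on $\T$, Fubini's theorem now gives
\[
\int g\,d\nu=\lim_{\eps\to0}\int A_\eps g\,d\nu\le C\int g\,d\tau .
\]
So $\sigma_v\le C\sigma$ on $M$. By symmetry, $\sigma$ and $\sigma_v$ are equivalent on $M\cap(M+v)$. On this set $D_\eps\sigma_v$ converges in measure to $d\sigma_v/d\sigma$ by iii), and to $1$ by the translate of iii). The two limits must agree.
\end{proof}

\subsubsection*{The invariant measure}

By \eqref{eq:param} and the second Borel--Cantelli lemma, almost every $\theta\in\T'$ has the property that
\begin{equation}\label{eq:renew}
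\text{each column contains infinitely many } k \text{ with } [\theta_k]=\pi/2 .
\end{equation}
For such a $k\in\mathcal C$ we have $\va_{k^+}=\ve_k$. By \eqref{eq:frame} applied to $k^+$, the vectors $\vt_j$ with $j\in\mathcal C$, $j\le k$, then span a space containing $\ve_{\mathcal C}$ and all $\ve_j$ with $j\in\mathcal C$, $j<k$. So every $H_d$ lies in the span of finitely many $\vt_j$. Almost surely also $\delta_j(\theta_j)>g_j$ for all $j$. Small increments $s_j$ of finitely many angles then keep $\theta$ in $\T'$, leave the brackets unchanged, and move $F(\theta)$ by $\sum_jr_js_j\vt_j$. We conclude that
\begin{equation}\label{eq:flat}
\text{for $\sigma$--almost every $x$ and every $d$,}\quad x+w\in M\text{ for all sufficiently small }w\in H_d .
\end{equation}

Let $v_1,v_2,\dots$ be the points of $\Hf$ with rational coordinates, and put $K_i=M+v_i$. By Lemma~\ref{le:sigma}~iv) there is a measure $m$, carried by $\bigcup_iK_i$, which equals $\sigma_{v_i}$ on $K_i$ for each $i$.

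Let $v\in\Hf$. Approximating $v$ by rational points of some $H_d$ and using \eqref{eq:flat}, we see that $\sigma_v$ is carried by $\bigcup_iK_i$. By Lemma~\ref{le:sigma}~iv) again,
\begin{equation}\label{eq:sheets}
m=\sigma_v\quad\text{on } M+v,\qquad v\in\Hf .
\end{equation}
The translate $m_v$ of $m$ is carried by the sets $K_i+v$, and it equals $m$ on each of them by \eqref{eq:sheets}. Thus $m_v\le m$. Since also $m_{-v}\le m$, we get $m_v=m$, which is (B-1). Lemma~\ref{le:sigma}~iii), applied on each $K_i$, gives (B-2) and b). Lemma~\ref{le:volume}~iii) gives $\phi\asymp\phi_\lambda$.

For a), write points of $H$ as $(x,y)\in H_d\times H_d^\perp$. Let $Q$ be the unit cube of $H_d$ and $m_d=m(Q\times\cdot)$. For Borel $g\ge0$, Tonelli's theorem and invariance give
\[
\iint g(v,y)\,dv\,m_d(dy)=\iint\mathbb I_Q(x)g(x+v,y)\,dm\,dv=\iint\mathbb I_Q(x-v)g(x,y)\,dm\,dv=\int g\,dm .
\]
This is the product formula. Taking $g$ positive and $m$--integrable shows that $m_d$ is $\sigma$--finite.

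Under \eqref{eq:renew}, changing finitely many angles within $\T'$ changes only finitely many terms of $F$, because $\va_{k^+}=\ve_k$ whenever $[\theta_k]=\pi/2$. So it moves $F(\theta)$ by an element of $\Hf$. The preimage of an $\Hf$--invariant Borel set is therefore, up to a null set, a tail event for the product probability $\tau(\cdot\,|\,\T')$. By Kolmogorov's zero--one law the set or its complement is $\sigma$--null, hence $m$--null.

\subsubsection*{Convergence at every point}

Define on $\T$
\[
w_k(\theta)=\min\big\{1,(g_k/\delta_k(\theta_k))^{1/2}\big\},\qquad \psi_0=\prod_k(1-w_k).
\]
Each $w_k$ is continuous, and $\int w_k\,d\tau\le2(k+1)^{-2}$. So $\psi_0$ vanishes off $\T'$ and is positive almost everywhere on $\T'$.

The average of $\operatorname{dist}(\cdot,\mathbb Z)^{-1/2}$ over $[x-h,x+h]$ is at most $C\operatorname{dist}(x,\mathbb Z)^{-1/2}$. This is clear if $h\le\operatorname{dist}(x,\mathbb Z)/2$, and otherwise the average is at most $C\min(h,1)^{-1/2}$. The property survives rescaling and truncation. The sections of a $\Delta$--ball in one angle are centered arcs, so $A_\eps w_k\le Cw_k$ for all $k$ and $\eps$.

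With $\psi^{(n)}=\prod_{k\le n}(1-w_k)$ we have $\psi^{(n)}-\sum_{k>n}w_k\le\psi_0\le\psi^{(n)}$. Hence, at every point,
\[
\psi^{(n)}-C\sum_{k>n}w_k\le\liminf_{\eps\to0}A_\eps\psi_0\le\limsup_{\eps\to0}A_\eps\psi_0\le\psi^{(n)} .
\]
Let $n\to\infty$. Where $\psi_0=0$ the upper bound suffices, and where $\psi_0>0$ the series $\sum_kw_k$ converges. Thus $A_\eps\psi_0\to\psi_0$ everywhere.

Let $\psi=\psi_0\circ F^{-1}/\int\psi_0\,d\tau$ on $M$ and $\psi=0$ elsewhere. By Lemma~\ref{le:sigma}~i) and ii), and since $M$ is closed, $D_\eps(\psi\sigma)\to\psi$ boundedly at every point of $H$. Let $X_0$ have law $\psi\sigma$. Let $Y$ be independent of $X_0$, with countably many values $v\in\Hf$, taken with probabilities $p_v>0$ and including all the $v_i$. Define $P_*$ as the law of $X_0+Y$. By \eqref{eq:sheets},
\[
P_*=\sum_vp_v\,\psi(\cdot-v)\,\sigma_v=\Psi_*m,\qquad \Psi_*=\sum_vp_v\,\psi(\cdot-v).
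\]
The function $\Psi_*$ is bounded and positive $m$--almost everywhere, and $P_*$ charges every ball. Dominated convergence in the sum gives $D_\eps P_*\to\Psi_*$ everywhere. This proves c).

Finally let $\mu=hP_*$ with $h$ bounded. For each $v$, $D_\eps(h\psi(\cdot-v)\sigma_v)\to h\psi(\cdot-v)$ everywhere off $M+v$, and $m$--almost everywhere on $M+v$ by Lemmas~\ref{le:density} and \ref{le:sigma}~ii). These functions are bounded uniformly in $v$ and $\eps$. Summing with weights $p_v$ proves d).

\subsection{Proof of Proposition~\ref{pr:cov}}

Take for $\{\xi_j\}$ an eigenbasis of the given operator $\Sigma$. We use the construction above with $r_{k+1}\le r_k/2$. The array and the relabelling can then be fixed before the $r_k$ are chosen.

The change $\theta_k\mapsto-\theta_k$ reverses the coordinate of $F(\theta)$ along $\ve_k$ and no other. If $k$ is the top of $\mathcal C$, the change $\theta_k\mapsto\pi-\theta_k$ does the same for $\ve_{\mathcal C}$. Both preserve $\psi_0\tau$, so $X_0$ is centered with diagonal covariance. The two coordinates just mentioned are bounded by $2\sum_{j\ge k}r_j\le4r_k$. Choose the $r_k$ so small that
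\[
s_j=\langle\Sigma\xi_j,\xi_j\rangle-\E\langle X_0,\xi_j\rangle^2>0\qquad\text{for all }j.
\]

It remains to choose $Y$ centered, with diagonal covariance $\{s_j\}$. The rational points of $\Hf$ split into countably many finite orbits under changes of signs. Give the points of the $l$--th orbit a common positive weight, so small that the orbit has mass at most $2^{-l-1}$ and contributes at most $2^{-l-1}s_j$ to the second moment of each coordinate $j$. This is possible because only finitely many coordinates are involved. Spread the remaining mass symmetrically on pairs $\pm c_j\xi_j$, with positive weight for each $j$, and choose $c_j$ to make the $j$--th second moment equal to $s_j$.

Then $X_0+Y$ has covariance $\Sigma$, and its law is a $P_*$ as in Theorem~\ref{th:exist}~c). Since $P_*$ is equivalent to $m$, part a) gives the assertion on the PCs.

\subsection{Proof of Theorem~\ref{th:threshold}}

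We first find a convex set $D$ and a finite measure $\nu$ carried by $D$ such that, for all $\eps>0$,
\begin{equation}\label{eq:two}
\sup_{y\in D}\varphi_\nu(y,\eps)\le C\phi(\eps),\qquad \int\varphi_\nu(x,\eps)\,\nu(dx)\ge c\,\phi(\eps).
\end{equation}
Since $\phi$ is bounded, the second inequality needs checking only for small $\eps$.

Suppose that $\mu$ has a genuine intensity. By (A-2) the closed sets $\{y:\varphi_\mu(y,\cdot)\le n\phi\}$ cover $H$. By Baire's theorem one of them contains a ball $D$. Let $\nu$ be the restriction of $\mu$ to $D$. For $x\in D$ we have $\varphi_\nu(x,\eps)/\phi(\eps)\to\Psi(x)$, so the second inequality follows from (A-1), (A-3) and Fatou's lemma.

Suppose instead that $m$ is a Lebesgue measure. Let $D=H$, and let $\nu$ be the restriction of $m$ to a set $K_i$ of positive measure. The second inequality follows from (B-2) for the law $\nu/\nu(H)$. The operators $f\mapsto\varphi_{fm}(\cdot,\eps)/\phi(\eps)$ from $L^1(m)$ to $L^1(\nu)$ have norm at most $\nu(H)/\phi(\eps)$ and converge strongly as $\eps\to0$. By the uniform boundedness principle their norms are bounded. By Fubini's theorem this means that $\varphi_\nu(\cdot,\eps)\le C\phi(\eps)$ holds $m$--almost everywhere. As $m$ charges every ball by (B-1), lower semicontinuity extends the bound to all of $H$.

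Now put $u(t,x)=\int G_t(x,y)\nu(dy)$. By \eqref{eq:laplace} and \eqref{eq:two}, $u(t,\cdot)\le C\widehat\phi(t)$ on $D$ and $\int u(t,x)\nu(dx)\ge c\widehat\phi(t)$. The parallelogram law reads
\[
G_t(x,y)\,G_t(x,z)=G_{t/2}(y,z)\,G_{2t}\Big(x,\frac{y+z}2\Big).
\]
By the Cauchy--Schwarz inequality and the convexity of $D$,
\[
c\,\widehat\phi(t)^2\le\int u(t,x)^2\nu(dx)=\iint G_{t/2}(y,z)\,u\Big(2t,\frac{y+z}2\Big)\nu(dy)\nu(dz)\le C\,\widehat\phi(2t)\,\widehat\phi(t/2).
\]
This is \eqref{eq:barrier}. It says that the second differences of $n\mapsto-\log\widehat\phi(2^n)$ are bounded above. As $\widehat\phi$ is non--increasing, $\widehat\phi(t)\ge\exp\{-C\log^2t\}$ for large $t$. On the other hand $\widehat\phi(t)\le\phi(\eps)+Ce^{-t\eps^2/2}$. Taking $t=\eps^{-3}$ gives the lower bound on $\phi$.

By Theorem~\ref{th:exist}, i) implies ii) and iii). Conversely, either of these implies \eqref{eq:barrier} for $\phi_\lambda$. With $s_j=t\lambda_j$, this means that
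\[
\prod_j\frac{(1+2s_j)(1+s_j/2)}{(1+s_j)^2}=\prod_j\Big(1+\frac{s_j}{2(1+s_j)^2}\Big)
\]
is bounded in $t$. Each $j$ with $s_j\in[1,2]$ contributes a factor of at least $10/9$. So the number of $\lambda_j$ in $[a,2a]$ is bounded uniformly in $a$, and \eqref{eq:exp} follows by summing over dyadic intervals.

\subsection{Proof of Theorem~\ref{th:gauss}}

If $\mathcal G$ is not empty, we may take $\phi=\varphi_\mu(x_0,\cdot)$ with $x_0\in\mathcal G$. Then $\mathcal G$ is the union of the Borel sets $\{x:\phi/n\le\varphi_\mu(x,\cdot)\le n\phi\}$. Suppose that the conclusion fails. One of these sets then contains a Borel set $E$ with $\gamma(E)>0$ on which $\mu\ge c\gamma$.

After a translation, $\gamma$ is centered. Let $\lambda_j$ be the non--zero eigenvalues of its covariance, with eigenvectors $\xi_j$. For $x,y\in H$ and $t>0$ write
\[
z_j=\frac{\langle x,\xi_j\rangle}{\sqrt{\lambda_j}},\quad \zeta_j=\frac{\langle y,\xi_j\rangle}{\sqrt{\lambda_j}},\quad s_j=t\lambda_j,\quad b_j=\frac{s_j}{1+2s_j},\quad \|b\|^2=\sum_jb_j^2,\quad \Lambda=\frac12\sum_j\log(1+s_j).
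\]
Note that $\|b\|\to\infty$ as $t\to\infty$. Put $u(x)=\int G_t(x,y)\mu(dy)$ and $\ell=\widehat\phi(t)$. By \eqref{eq:laplace}, $u\asymp\ell$ on $E$. Here and below, constants do not depend on $t$. We bound $\log(1/\ell)$ from both sides and show that the bounds are incompatible.

\medskip\noindent\emph{Upper bound.} Fix $R>0$ and let $E_t=E\cap\{\sum_jb_j(z_j^2-1)\le-R\|b\|\}$. Since $b_j\le1/2$ and $\|b\|\to\infty$, the variable $\sum_jb_j(z_j^2-1)/\|b\|$ converges in law under $\gamma$ to $N(0,2)$, and is asymptotically independent of any finite set of coordinates. Approximating $E$ by cylinder sets, we see that $\gamma(E_t)$ has a positive limit.

Let $\gamma'$ be the centered Gaussian measure with twice the covariance of $\gamma$. For $\gamma$--almost every $x$,
\[
\int G_t(x,y)\gamma'(dy)=\prod_j(1+2s_j)^{-1/2}e^{-b_jz_j^2/2},\qquad \iint G_t\,d\gamma'd\gamma'=\prod_j(1+4s_j)^{-1/2}.
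\]
Also $\iint_{E_t\times E_t}G_t\,d\gamma\,d\gamma\le C\int_Eu\,d\gamma\le C\ell$. The kernel $G_t$ is positive definite, so the Cauchy--Schwarz inequality, applied to $\gamma'$ and the restriction of $\gamma$ to $E_t$, gives
\[
\gamma(E_t)^2\exp\Big\{R\|b\|-\sum_jb_j\Big\}\prod_j(1+2s_j)^{-1}\le C\ell\prod_j(1+4s_j)^{-1/2}.
\]
Since $(1+2s)^2\le(1+s)(1+4s)$, for large $t$ we obtain
\begin{equation}\label{eq:upper}
\log(1/\ell)\le\Lambda+\sum_jb_j-R\|b\|+C_R .
\end{equation}

\medskip\noindent\emph{Lower bound.} The function $\chi(r)=r/(r+\ell)$ is concave on $[0,\infty)$, with $0\le\chi\le1$, $0<\chi'\le1/\ell$ and $r\chi'(r)\le1/4$. As $u\asymp\ell$ on $E$, the number $Z=\int u\chi'(u)\,d\gamma$ is at least $c$. Let $\widetilde\E$ denote expectation under the probability
\[
Z^{-1}\chi'(u(x))\,G_t(x,y)\,\gamma(dx)\,\mu(dy).
\]
Define
\[
\alpha_j=Z^{-1}\int(z_j^2-1)\chi(u)\,d\gamma,\qquad \beta_j=Z^{-1}\int(z_j^2-1)\,u\chi'(u)\,d\gamma .
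\]
Then $\widetilde\E z_j^2=1+\beta_j$, and $\sum_j(\alpha_j^2+\beta_j^2)\le C$ by Bessel's inequality.

With $\partial_j=\partial/\partial z_j$ we have $\partial_jG_t=s_j(\zeta_j-z_j)G_t$ and $\partial_j^2G_t=(s_j^2(\zeta_j-z_j)^2-s_j)G_t$, and both are bounded in $(x,y)$. Gaussian integration by parts gives
\[
Z\alpha_j=\int z_j\,\partial_j[\chi(u)]\,d\gamma=\int\partial_j^2[\chi(u)]\,d\gamma .
\]
By concavity, $\partial_j^2[\chi(u)]\le\chi'(u)\partial_j^2u$. Therefore
\[
s_j\widetilde\E[z_j(\zeta_j-z_j)]=\alpha_j,\qquad s_j^2\,\widetilde\E(\zeta_j-z_j)^2\ge s_j+\alpha_j .
\]
Expanding $\zeta_j^2=(z_j+(\zeta_j-z_j))^2$, we find
\begin{equation}\label{eq:second}
\frac{s_j}{1+s_j}\widetilde\E\zeta_j^2\ge1+\frac{s_j\beta_j}{1+s_j}+\frac{(1+2s_j)\alpha_j}{s_j(1+s_j)}\ge1-e_j,\qquad e_j=|\beta_j|+\frac{2|\alpha_j|}{s_j}.
\end{equation}
Let $v(y)=\int G_t(x,y)\gamma(dx)$. On the one hand $\widetilde\E[1/v(y)]\le1/(Z\ell)$, because $\chi'\le1/\ell$. On the other hand
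\[
-\log v(y)\ge\Lambda+\frac12\sum_j\frac{s_j}{1+s_j}\zeta_j^2,
\]
with equality if $y$ is in the support of $\gamma$. Jensen's inequality and \eqref{eq:second}, whose left side is non--negative, yield
\begin{equation}\label{eq:lower}
\log(1/\ell)\ge\Lambda+\frac12\sum_j(1-e_j)_+-C .
\end{equation}

\medskip\noindent\emph{Comparison.} By \eqref{eq:upper} and \eqref{eq:lower}, for large $t$,
\[
\sum_j\Big[\frac12(1-e_j)_+-b_j\Big]+R\|b\|\le C_R .
\]
Let $0<\delta\le1$ and split the sum into three parts.
\begin{itemize}
\item There are at most $9\|b\|^2$ indices with $s_j>1$, and their terms are at least $-e_j/2$. By the Cauchy--Schwarz inequality their sum is at least $-C_2\|b\|$, with $C_2$ independent of $R$.
\item If $\delta<s_j\le1$, then $b_j\le1/3$ and the term is at least $\frac16-\frac12e_j\ge\frac1{12}-\frac34e_j^2$. Over these indices $\sum e_j^2\le C\delta^{-2}$.
\item If $s_j\le\delta$, the term is at least $-s_j$.
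\end{itemize}
Choose $R=C_2+1$. We obtain $t_0$ and $C$ such that, for all $t\ge t_0$ and $\delta\in(0,1]$,
\begin{equation}\label{eq:master}
\frac1{12}\#\{j:\delta<s_j\le1\}+\|b\|\le C\delta^{-2}+\sum_{s_j\le\delta}s_j .
\end{equation}

It remains to see that no spectrum satisfies \eqref{eq:master}. Put
\[
n_k=\#\{j:2^{-k-1}<\lambda_j\le2^{-k}\},\qquad T_k=2^{-k}+\sum_{\lambda_j\le2^{-k}}\lambda_j,
\]
so that $T_k$ decreases to zero. Let $Q=2^{k+1}T_{k+1}\ge1$, and choose $\delta=Q^{-1/3}/2$ and $t=2^{k+1}\delta$. This $t$ tends to infinity with $k$. The indices counted by $n_k$ have $\delta<s_j\le1$, and the last sum in \eqref{eq:master} is at most $\delta Q$. Hence $n_k\le CQ^{2/3}$ for large $k$, and
\[
T_k-T_{k+1}\le2^{-k}(1+n_k)\le C2^{-k/3}T_{k+1}^{2/3}.
\]
By concavity, $T_k^{1/3}-T_{k+1}^{1/3}\le C2^{-k/3}$. Summing gives $T_k\le C2^{-k}$. Now \eqref{eq:master} with $t=2^k$ and $\delta=1$ gives $\|b\|\le C+2^kT_k\le C$. This contradicts $\|b\|\to\infty$ and proves the theorem.

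\subsection{Proof of Proposition~\ref{pr:est}}

The mean of $\widehat f_n(x)$ is $f_n(x)=\varphi(x,h_n)/\phi(h_n)$, and its variance is at most $f_n(x)/(n\phi(h_n))$. By the Cauchy--Schwarz inequality,
\[
\E\int_{K_i}|\widehat f_n-f|\,dm\le\int_{K_i}|f_n-f|\,dm+\Big(\frac{m(K_i)}{n\phi(h_n)}\int_{K_i}f_n\,dm\Big)^{1/2},
\]
which tends to zero by (B-2). Thus $\widehat f_n\to f$ in $\Prob\otimes m$--measure over each $K_i$. The law of $X$ is finite and dominated by $m$, so the second assertion follows.

\end{document}
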